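\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,bottom=3cm,top=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sa}{\mathrm{sa}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of the order-theoretic characterization of the WEP]
{A short proof of the order-theoretic characterization\\
of the weak expectation property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of Lupini's characterization of the
weak expectation property, in a corrected form: an operator system $S$ has the
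weak expectation property if and only if, for every $q\in\N$, $M_q(S)$ has
Wittstock's matricial Riesz separation property up to an arbitrarily small
error. We show that the error term, which is absent from the original
statement, is needed already when $S$ is the algebra of convergent sequences.
The proof relies only on the scalar Hahn--Banach theorem and the
Banach--Alaoglu theorem.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{operator system} is a closed selfadjoint space of operators on a
Hilbert space that contains the identity. Since the works of Arveson
\cite{Arveson} and Choi--Effros \cite{ChoiEffros}, and the program of
noncommutative order put forward by Effros \cite{Effros}, operator systems have
served as a matricial counterpart of the spaces $A(K)$ of continuous affine
functions on compact convex sets. In the classical theory, the Riesz separation
property of $A(K)$ detects when $K$ is a Choquet simplex
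\cite[Corollary II.3.11]{Alfsen}.

Wittstock introduced a matricial version of this property in connection with
his operator-valued Hahn--Banach theorem \cite{Wittstock81,Wittstock84}. It
concerns the solvability of inequalities $v\otimes\sigma\leq x$, where $v$ is
the unknown and $\sigma$ is a diagonal matrix of signs. The main theorem of
Lupini's paper \cite[Theorem 2.11]{Lupini} asserts that an operator system $S$
has the \emph{weak expectation property} precisely when all the systems
$M_q(S)$ have the matricial Riesz separation property, and it lists four more
equivalent conditions. (We refer throughout to the arXiv version of
\cite{Lupini}, which we have not compared with the journal text.) For
C*-algebras, related characterizations by interpolation and decomposition
properties relative to $B(H)$ appear in \cite{Kavruk,FKPT,GS-omitting}; see
also Kavruk's appendix to \cite{DorOnRussell}.

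The goal of this paper is to give a simple proof of the equivalence of all six
conditions. The statement has to be corrected first, because \emph{as printed
it is false}. The algebra $c$ of convergent sequences has the weak expectation
property, but $M_2(c)$ fails both versions of the matricial Riesz separation
property (Proposition \ref{Proposition:counterexample}). The remedy is to ask
for $v\otimes\sigma\leq x+\eps1$ for each $\eps>0$, with $v$ depending on
$\eps$. With this change the whole theorem holds (Theorem \ref{Theorem:main}).
Moreover, every implication between the six original conditions that our
example does not refute is proved below (Remark \ref{Remark:exact}).

The argument in \cite{Lupini} obtains the weak expectation property in three
stages. It reduces the problem to subsystems of matrix algebras by a theorem of
Choi and Effros, passes from Riesz separation to matrix sublinear functionals
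by adapting a lemma of Wittstock, and then applies such a functional to the
Choi matrix. We replace these stages with a direct observation. To extend a
completely positive map it suffices, by compactness, to solve one inequality
$\sum_i v_i\otimes\alpha_i\leq a$ at a time. If the unknowns $v_i$ are placed on
the diagonal of a matrix $v$, then the left-hand side is a compression of
$v\otimes\sigma$. Extending $a$ by a large constant on the orthogonal
complement turns the problem into one of the form $v\otimes\sigma\leq x$. The
two matrix facts used here are forms of the Halmos dilation \cite{Halmos} and of
Finsler's lemma \cite{Finsler}. For the remaining implications \cite{Lupini}
quotes three theorems of Wittstock about $B(H)$. By arranging the six conditions
in a single cycle we need only one of them, and we include its short proof.

The paper has two further sections. Section \ref{Section:order} contains the
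definitions, the counterexample, and the proof of the main theorem. Section
\ref{Section:model} derives in a few lines the model-theoretic characterization
of the weak expectation property from \cite{Lupini}. An operator system is
nuclear if and only if it is exact and has the weak expectation property
\cite{KPTT,Han,HanPaulsen}, so for exact systems both results characterize
nuclearity.

We identify $M_n(V)$ with $V\otimes M_n(\C)$, and write $\phi_n$ for the
entrywise action of a linear map $\phi$ on $M_n(V)$. The selfadjoint part of a
$\ast$-vector space $V$ is denoted by $V_{\sa}$. A scalar added to an element of
an operator system stands for that multiple of the unit. The bidual $S^{**}$
carries its usual operator system structure, in which $M_n(S^{**})=M_n(S)^{**}$
and $M_n(S^{**})^+$ is the weak* closure of $M_n(S)^+$.

\section{Riesz separation and the weak expectation property}
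\label{Section:order}

\subsection{The weak expectation property}

We work with the same definition as \cite{Lupini}; see also \cite{KPTT}.

\begin{definition}
An operator system $S$ has the \emph{weak expectation property} if, whenever
$E\subset F$ are operator systems, every unital completely positive map $E\to S$
extends to a unital completely positive map $F\to S^{**}$.
\end{definition}

The next lemma reduces the extension problem to a single inequality. For a
compactness argument of the same kind, see the proof in \cite{GS-Kirchberg} that
existentially closed operator systems are weakly injective.

\begin{lemma}\label{Lemma:local}
Let $E\subset F$ be operator systems and let $\phi:E\to S$ be unital and
completely positive. Suppose that for all $n\in\N$, $\eps>0$,
$u\in M_n(F)_{\sa}$, and $a\in M_n(E)_{\sa}$ with $u\leq a$ there is a
selfadjoint linear map $\psi:F\to S$, not necessarily bounded, such that
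\begin{equation}\label{eq:local}
\psi_n(u)\leq\phi_n(a)+\eps .
\end{equation}
Then $\phi$ extends to a unital completely positive map $F\to S^{**}$.
\end{lemma}

\begin{proof}
By taking direct sums, we can find one $\psi$ that works for any given finite
set of pairs $(u,a)$. Hence there is a net $(\psi^\lambda)$ that eventually
satisfies each instance of \eqref{eq:local}. For $b\in F_{\sa}$, the pairs
$(\pm b,\|b\|1)$ show that eventually $\|\psi^\lambda(b)\|\leq\|b\|+1$. By the
Banach--Alaoglu theorem, a universal subnet converges pointwise in the weak*
topology to a selfadjoint linear map $\tilde\phi:F\to S^{**}$. This map satisfies
$\tilde\phi_n(u)\leq\phi_n(a)$ for all pairs $u\leq a$ as above. The pairs
$(u,0)$ show that $\tilde\phi$ is completely positive, and the pairs
$(\pm e,\pm e)$ with $e\in E_{\sa}$ show that it extends $\phi$.
\end{proof}

\subsection{Matrix sublinear functionals and lower bounds}

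Apart from the approximate properties in Definition \ref{Definition:Riesz}, the
notions in this subsection are Wittstock's \cite{Wittstock81,Wittstock84}. For
sets $A,B$ of selfadjoint elements, $A\preccurlyeq B$ means that each element of
$B$ dominates some element of $A$. Single elements are treated as singletons.

\begin{definition}\label{Definition:sublinear}
Let $V$ be a $\ast$-vector space and $R$ an operator system. A \emph{matrix
sublinear functional} $\theta:V\to R$ assigns to each $n\in\N$ and
$u\in M_n(V)_{\sa}$ a nonempty set $\theta_n(u)\subset M_n(R)_{\sa}$, in such a
way that
\[
\theta_n(u+u')\preccurlyeq\theta_n(u)+\theta_n(u'),\qquad
0\preccurlyeq\theta_n(0),\qquad
\theta_m(\gamma^*u\gamma)\preccurlyeq\gamma^*\theta_n(u)\gamma
\]
for all $u,u'\in M_n(V)_{\sa}$ and $\gamma\in M_{n,m}(\C)$. When $V=\C$, we call
$\theta$ \emph{completely positive} if $0\preccurlyeq\theta_n(\alpha)$ for all
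$n\in\N$ and $\alpha\in M_n(\C)^+$. For a selfadjoint linear map $\phi$, the
notation $\phi\preccurlyeq\theta$ means that $\phi_n(u)\preccurlyeq\theta_n(u)$
for all $n$ and $u$.
\end{definition}

In \cite[Definition 2.4]{Lupini} the inequality defining complete positivity is
imposed on all selfadjoint arguments. This is a misprint, since it would make
condition (5) of Theorem \ref{Theorem:main} hold for every $S$, with $v=0$.

The last two axioms, with $\gamma=0$, give $0\in\theta_n(0)$. The first and the
last give $\theta_{n+m}(u\oplus u')\preccurlyeq\theta_n(u)\oplus\theta_m(u')$.
The following is Wittstock's Hahn--Banach theorem
\cite[Theorem 2.3.1]{Wittstock81}. We prove it by the familiar device of turning
an operator-valued map into a scalar functional, which goes back to
\cite{Arveson} (see also \cite{EffrosWinkler}), and we claim no novelty for this
step.

\begin{proposition}[Wittstock]\label{Proposition:HB}
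Let $K$ be a Hilbert space, $\theta:V\to B(K)$ a matrix sublinear functional,
and $W\subset V$ a selfadjoint subspace. Every selfadjoint linear map
$\phi_0:W\to B(K)$ with $\phi_0\preccurlyeq\theta|_W$ extends to a selfadjoint
linear map $\phi:V\to B(K)$ with $\phi\preccurlyeq\theta$.
\end{proposition}

\begin{proof}
Consider the algebraic tensor product $X=V\otimes K\otimes\overline K$, with the
involution $(v\otimes\xi\otimes\bar\eta)^*=v^*\otimes\eta\otimes\bar\xi$. On
$X_0=W\otimes K\otimes\overline K$ define
$f_0(w\otimes\xi\otimes\bar\eta)=\langle\phi_0(w)\xi,\eta\rangle$. For
$u\in M_n(V)$ and $\xi\in K^n$ set
$[u,\xi]=\sum_{i,j}u_{ij}\otimes\xi_j\otimes\bar\xi_i$. Then
\[
[u,\xi]^*=[u^*,\xi],\qquad
[u,\xi]+[u',\xi']=[u\oplus u',\xi\oplus\xi'],\qquad
[u,\gamma\eta]=[\gamma^*u\gamma,\eta]
\]
for scalar matrices $\gamma$. Thus every $t\in X_{\sa}$ has the form $[u,\xi]$
with $u$ selfadjoint, and
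\[
p(t)=\inf\bigl\{\langle y\xi,\xi\rangle:
n\in\N,\ u\in M_n(V)_{\sa},\ \xi\in K^n,\ t=[u,\xi],\ y\in\theta_n(u)\bigr\}
\]
defines a map $X_{\sa}\to[-\infty,\infty)$. It is subadditive (take direct sums)
and positively homogeneous (rescale $\xi$).

We check that $f_0\leq p$ on $(X_0)_{\sa}$. Let $t=[u,\xi]\in X_0$ with $u$
selfadjoint, and let $y\in\theta_n(u)$. Write $\xi=\gamma\eta$, where
$\eta\in K^m$ has linearly independent entries. Since
$[\gamma^*u\gamma,\eta]=t\in X_0$, independence forces
$\gamma^*u\gamma\in M_m(W)$. Hence
$(\phi_0)_m(\gamma^*u\gamma)\preccurlyeq\theta_m(\gamma^*u\gamma)
\preccurlyeq\gamma^*y\gamma$, and
\[
f_0(t)=\langle(\phi_0)_m(\gamma^*u\gamma)\eta,\eta\rangle
\leq\langle y\xi,\xi\rangle .
\]

In particular $0\leq p(0)\leq p(t)+p(-t)$ for all $t\in X_{\sa}$, so $p$ is
finite. By the Hahn--Banach theorem and complexification, $f_0$ extends to a
linear functional $f$ on $X$ that is real and at most $p$ on $X_{\sa}$. If
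$v\in V_{\sa}$ and $y_\pm\in\theta_1(\pm v)$, then
$-\langle y_-\xi,\xi\rangle\leq f(v\otimes\xi\otimes\bar\xi)
\leq\langle y_+\xi,\xi\rangle$ for all $\xi\in K$. Therefore
$\langle\phi(v)\xi,\eta\rangle=f(v\otimes\xi\otimes\bar\eta)$ defines a
selfadjoint linear map $\phi:V\to B(K)$ extending $\phi_0$. Finally,
$\langle\phi_n(u)\xi,\xi\rangle=f([u,\xi])\leq\langle y\xi,\xi\rangle$ whenever
$y\in\theta_n(u)$.
\end{proof}

By a \emph{Kraus map} we mean a map
$\Phi(y)=\gamma_1^*y\gamma_1+\cdots+\gamma_\ell^*y\gamma_\ell$ with
$\gamma_1,\dots,\gamma_\ell\in M_{n,m}(\C)$. It acts on $n\times n$ matrices over
any operator system, preserves the order, and satisfies
$\Phi(v\otimes\alpha)=v\otimes\Phi(\alpha)$. For example,
$y\mapsto y_{jj}\otimes\beta$ is a Kraus map for every $\beta\in M_m(\C)^+$, as
one sees by writing $\beta$ as a sum of positive matrices of rank one. We set
$\sigma_{n,n}=1_n\oplus(-1_n)$.

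\begin{definition}\label{Definition:Riesz}
Let $R$ be an operator system and $\sigma=\sigma_{n,n}$. An element
$x\in M_{2n}(R)_{\sa}$ is \emph{$\sigma$-positive} if $\Phi(x)\geq0$ for every
Kraus map $\Phi$ with $\Phi(\sigma)=0$. It is \emph{strictly $\sigma$-positive}
if $\Phi(x)\geq0$ for every Kraus map $\Phi$ with $\Phi(\sigma)\geq0$.

The system $R$ has the \emph{matricial Riesz separation property} if for every
$n$ and every $\sigma_{n,n}$-positive $x$ there is $v\in R_{\sa}$ with
$v\otimes\sigma_{n,n}\leq x$. It has the \emph{positive} matricial Riesz
separation property if for every $n$ and every strictly $\sigma_{n,n}$-positive
$x$ there is such a $v$ in $R^+$. The \emph{approximate} versions of the two
properties require instead, for each $\eps>0$, an element $v$ of $R_{\sa}$,
respectively $R^+$, with $v\otimes\sigma_{n,n}\leq x+\eps$.
\end{definition}

\begin{remark}\label{Remark:necessary}
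If $w\otimes\sigma\leq x$ for a selfadjoint $w$ in some operator system
containing $R$, then $\Phi(x)\geq w\otimes\Phi(\sigma)$ for every Kraus map
$\Phi$. So $x$ is $\sigma$-positive, and strictly so if $w\geq0$. Completely
positive maps preserve $\sigma$-positivity, since their amplifications commute
with Kraus maps.
\end{remark}

The following example shows why the approximate properties are needed. It plays
no role in the proof of the main theorem.

\begin{proposition}\label{Proposition:counterexample}
The C*-algebra $c$ of convergent sequences has the weak expectation property,
but $M_2(c)$ has neither the matricial Riesz separation property nor the
positive matricial Riesz separation property.
\end{proposition}

\begin{proof}
A unital completely positive map into $c^{**}=\ell^\infty(\N\cup\{\infty\})$ is
just a family of states, and states extend. This gives the first assertion.

Choose rank one projections $p_k,p\in M_2(\C)$ with $p_k\to p$ and $p_k\neq p$
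for all $k$. Define $a,b\in M_2(c)$ by $(a_k,b_k)=(p_k,p)$ for even $k$ and
$(a_k,b_k)=(p,p_k)$ for odd $k$. Regard $p$ as a constant sequence, and set
$x=a\oplus p\oplus0\oplus(b-p)$. For $v\in M_2(\ell^\infty)_{\sa}$, the
inequality $v\otimes\sigma_{2,2}\leq x$ says that
\[
0\leq v\leq a\qquad\text{and}\qquad 0\leq p-v\leq b .
\]
The only positive matrix below two distinct rank one projections is $0$. Hence
there is exactly one solution, given by $v_k=0$ for even $k$ and $v_k=p$ for odd
$k$. It is positive, so $x$ is strictly $\sigma_{2,2}$-positive by Remark
\ref{Remark:necessary}. But it does not belong to $M_2(c)$.
\end{proof}

In \cite{Lupini} the error term is removed by means of Lemmas 2.9 and 2.10.
These rest on Remark 2.5 there, according to which a direct sum of
$\alpha_i$-positive elements is $\bigoplus_i\alpha_i$-positive. That claim fails
for the $\sigma_{1,1}$-positive scalar matrices $0$ and $\sigma_{1,1}$, as the
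Kraus map $y\mapsto y_{11}+y_{44}$ shows. Our example also contradicts the
implications (1)$\Rightarrow$(4) and (1)$\Rightarrow$(5) of
\cite[Proposition 2.8]{Lupini}.

We close this subsection with the two matrix facts mentioned in the
introduction.

\begin{lemma}\label{Lemma:dilation}
Let $\alpha_1,\dots,\alpha_q\in M_n(\C)_{\sa}$ have norm at most $1/q$, and put
$m=qn$. There is an isometry $\gamma:\C^n\to\C^q\otimes\C^{2m}$ such that, for
every $q\times q$ matrix $v$ over any operator system,
\[
\gamma^*(v\otimes\sigma_{m,m})\gamma=\sum_{i=1}^q v_{ii}\otimes\alpha_i .
\]
\end{lemma}

\begin{proof}
Let $\alpha=\alpha_1\oplus\cdots\oplus\alpha_q$, and cut the matrix
\[
\beta=\frac1{\sqrt2}
\begin{bmatrix}(q^{-1}+\alpha)^{1/2}\\(q^{-1}-\alpha)^{1/2}\end{bmatrix}
=\begin{bmatrix}\gamma_1&\cdots&\gamma_q\end{bmatrix}
\]
into blocks $\gamma_i\in M_{2m,n}(\C)$. From $\beta^*\beta=q^{-1}1_m$ and
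$\beta^*\sigma_{m,m}\beta=\alpha$ we get $\gamma_i^*\gamma_i=q^{-1}1_n$ and
$\gamma_i^*\sigma_{m,m}\gamma_j=\delta_{ij}\alpha_i$. So
$\gamma\xi=\sum_ie_i\otimes\gamma_i\xi$ is an isometry, and
$\gamma^*(v\otimes\sigma_{m,m})\gamma
=\sum_{i,j}v_{ij}\otimes\gamma_i^*\sigma_{m,m}\gamma_j$ is as required.
\end{proof}

\begin{lemma}\label{Lemma:Finsler}
Let $E\subset F$ be operator systems and $\gamma\in M_{N,n}(\C)$ an isometry.
Suppose that $y\in M_N(F)_{\sa}$ and $a\in M_n(E)_{\sa}$ satisfy
$\gamma^*y\gamma\leq a$. Then for every $\eps>0$ there is $x\in M_N(E)_{\sa}$
with $y\leq x$ and $\gamma^*x\gamma=a+\eps$.
\end{lemma}

\begin{proof}
Take $x=\gamma(a+\eps)\gamma^*+C(1-\gamma\gamma^*)$ with
$C=\|y\|+\|y\|^2/\eps$. If $F\subset B(H)$, every vector in $H^N$ has the form
$\zeta=\gamma\xi+\eta$ with $\gamma^*\eta=0$, and
\[
\langle y\zeta,\zeta\rangle
\leq\langle a\xi,\xi\rangle+2\|y\|\|\xi\|\|\eta\|+\|y\|\|\eta\|^2
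\leq\langle a\xi,\xi\rangle+\eps\|\xi\|^2+C\|\eta\|^2
=\langle x\zeta,\zeta\rangle .\qedhere
\]
\end{proof}

\subsection{The proof of the main theorem}

We can now prove \cite[Theorem 2.11]{Lupini}, with the word ``approximate''
inserted in (2) and (3).

\begin{theorem}\label{Theorem:main}
For an operator system $S$, the following conditions are equivalent.
\begin{enumerate}
\item $S$ has the weak expectation property.
\item For all $q\in\N$, $M_q(S)$ has the approximate matricial Riesz separation
property.
\item For all $q\in\N$, $M_q(S)$ has the approximate positive matricial Riesz
separation property.
\item For all $q\in\N$, each matrix sublinear functional $\theta:\C\to M_q(S)$
admits $v\in M_q(S^{**})_{\sa}$ with
$v\otimes\alpha\preccurlyeq\theta_n(\alpha)$ for all $n\in\N$ and
$\alpha\in M_n(\C)_{\sa}$.
\item For all $q\in\N$, each completely positive matrix sublinear functional
$\theta:\C\to M_q(S)$ admits such a $v$ in $M_q(S^{**})^+$.
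\item For all $q\in\N$, if $W$ is a selfadjoint subspace of a $\ast$-vector
space $V$ and $\theta:V\to M_q(S)$ is matrix sublinear, then each selfadjoint
linear map $\phi_0:W\to M_q(S)$ with $\phi_0\preccurlyeq\theta|_W$ extends to a
selfadjoint linear map $\phi:V\to M_q(S^{**})$ with $\phi\preccurlyeq\theta$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(6): Let $S\subset B(H)$, and let $\rho:B(H)\to S^{**}$ be a
unital completely positive extension of the identity of $S$. Apply Proposition
\ref{Proposition:HB} with $K=H^q$, and compose the resulting map with $\rho_q$.

(6)$\Rightarrow$(4): Take $V=\C$, $W=\{0\}$, and $v=\phi(1)$.

(4)$\Rightarrow$(5): Put
$\theta'_n(\alpha)=\bigcup_{\beta\geq\alpha}\theta_n(\beta)$. Complete positivity
of $\theta$ says that $0\preccurlyeq\theta'_n(0)$, and $\theta'$ inherits the
other axioms from $\theta$. The element $v$ that (4) provides for $\theta'$
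works for $\theta$ as well. It is positive, because
$-v\preccurlyeq\theta'_1(-1)$ and $0\in\theta_1(0)\subset\theta'_1(-1)$.

(5)$\Rightarrow$(3): Write $R=M_q(S)$ and $\sigma=\sigma_{n,n}$, and let
$x\in M_{2n}(R)_{\sa}$ be strictly $\sigma$-positive. For
$\alpha\in M_m(\C)_{\sa}$ set
\[
\theta_m(\alpha)=\{\Phi(x):\Phi\text{ is a Kraus map with }
\Phi(\sigma)=\alpha\}.
\]
If $\alpha_\pm$ are the positive and negative parts of $\alpha$, the Kraus map
$y\mapsto y_{11}\otimes\alpha_++y_{2n,2n}\otimes\alpha_-$ shows that this set is
nonempty. Kraus maps are closed under sums and compositions, and $x$ is strictly
$\sigma$-positive, so $\theta$ is a completely positive matrix sublinear
functional. Since $x\in\theta_{2n}(\sigma)$, condition (5) gives
$v\in(R^{**})^+$ with $x-v\otimes\sigma\geq0$. We finish with a convexity
argument, as in \cite{Lupini}. Approximating $v$ and $x-v\otimes\sigma$ in the
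weak* topology, we see that $x$ lies in the weak closure of the convex set
\[
\{r\otimes\sigma+z: r\in R^+,\ z\in M_{2n}(R)^+\},
\]
and hence in its norm closure. If $\|x-r\otimes\sigma-z\|\leq\eps$, then
$r\otimes\sigma\leq x+\eps$.

(3)$\Rightarrow$(2): With $R$ and $\sigma$ as before, let
$x\in M_{2n}(R)_{\sa}$ be $\sigma$-positive, and put $s=\|x\|1\in R$. If $\Phi$
is a Kraus map with $\beta=\Phi(\sigma)\geq0$, then the Kraus map
$y\mapsto\Phi(y)+y_{2n,2n}\otimes\beta$ vanishes at $\sigma$. Therefore
\[
0\leq\Phi(x)+x_{2n,2n}\otimes\beta\leq\Phi(x)+s\otimes\beta
=\Phi(x+s\otimes\sigma).
\]
Thus $x+s\otimes\sigma$ is strictly $\sigma$-positive. For each $\eps>0$,
condition (3) gives $v\in R^+$ with $(v-s)\otimes\sigma\leq x+\eps$.

(2)$\Rightarrow$(1): We verify the hypothesis of Lemma \ref{Lemma:local}. Let
$E\subset F$, $\phi$, $u\leq a$, and $\eps$ be as there. Write
$u=\sum_{i=1}^qb_i\otimes\alpha_i$, where the $b_i\in F_{\sa}$ are linearly
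independent and the $\alpha_i$ are selfadjoint. After rescaling, we may assume
that $\|\alpha_i\|\leq1/q$. Take $m$ and $\gamma$ from Lemma
\ref{Lemma:dilation}, and put $\sigma=\sigma_{m,m}$ and
$w=b_1\oplus\cdots\oplus b_q\in M_q(F)$. Then
$\gamma^*(w\otimes\sigma)\gamma=u\leq a$, so Lemma \ref{Lemma:Finsler} gives
$x\in M_{2m}(M_q(E))_{\sa}$ with
\[
w\otimes\sigma\leq x\qquad\text{and}\qquad\gamma^*x\gamma=a+\eps .
\]
By Remark \ref{Remark:necessary}, $x$ is $\sigma$-positive, and so is
$\phi_{2mq}(x)\in M_{2m}(M_q(S))$. By (2) there is $v\in M_q(S)_{\sa}$ with
$v\otimes\sigma\leq\phi_{2mq}(x)+\eps$. Compressing by $\gamma$ yields
\[
\sum_{i=1}^qv_{ii}\otimes\alpha_i\leq\phi_n(a)+2\eps .
\]
Since the $b_i$ are linearly independent, there is a selfadjoint linear map
$\psi:F\to S$ with $\psi(b_i)=v_{ii}$ for all $i$. It satisfies
\eqref{eq:local} with $2\eps$ in place of $\eps$.
\end{proof}

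\begin{remark}\label{Remark:exact}
Let (2$'$) and (3$'$) be conditions (2) and (3) without the word
``approximate'', as they appear in \cite{Lupini}. Each of them implies
(1)--(6) by Theorem \ref{Theorem:main}, and neither follows from (1)--(6) by
Proposition \ref{Proposition:counterexample}.

They are also equivalent to each other. In fact, the matricial Riesz separation
property and its positive version agree for every operator system $R$, a point
raised by Wittstock (see the comment after \cite[Definition 2.7]{Lupini}). One
direction is the proof of (3)$\Rightarrow$(2) with $\eps=0$. For the other, let
$x$ be strictly $\sigma_{n,n}$-positive, and consider the Kraus map
$\Psi(y)=y_{11}\oplus y\oplus0$. As $\Psi(\sigma_{n,n})\geq\sigma_{n+1,n+1}$, the
element $\Psi(x)$ is $\sigma_{n+1,n+1}$-positive. Any $v$ with
$v\otimes\sigma_{n+1,n+1}\leq\Psi(x)$ satisfies $v\otimes\sigma_{n,n}\leq x$ and
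$v\geq0$.

Finally, if $S$ is weak* closed in $B(H)$, then (2) implies (2$'$). Indeed,
$v\otimes\sigma_{n,n}\leq x+\eps$ forces $\|v\|\leq\|x\|+\eps$, so we may take a
weak* cluster point as $\eps\to0$.
\end{remark}

\section{The model-theoretic characterization}\label{Section:model}

Let $S$ be an operator system. A \emph{degree $1$ matrix $\ast$-polynomial} over
$S$ is an expression
\[
P(y_1,\dots,y_m)=a+\sum_{j=1}^m(y_j\otimes\alpha_j+y_j^*\otimes\beta_j)
\]
with $d\in\N$, $a\in M_d(S)$, and $\alpha_j,\beta_j\in M_d(\C)$. We write
$\mathrm{Ball}(S)$ for the closed unit ball of $S$.

\begin{definition}
The system $S$ is \emph{positively existentially closed} if, given an operator
system $T\supset S$, such polynomials $P_1,\dots,P_k$, a tuple
$\bar b\in\mathrm{Ball}(T)^m$, and $\eps>0$, there is
$\bar c\in\mathrm{Ball}(S)^m$ with $\|P_i(\bar c)\|\leq\|P_i(\bar b)\|+\eps$ for
all $i$.
\end{definition}

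The next result is \cite[Proposition 3.2]{Lupini}. The case of C*-algebras is
due to Goldbring and Sinclair \cite{GS-omitting}; see also
\cite[Section 4.3]{Sinclair}.

\begin{proposition}
An operator system has the weak expectation property if and only if it is
positively existentially closed.
\end{proposition}

\begin{proof}
Suppose that $S$ has the weak expectation property, and let $T$, $P_i$, and
$\bar b$ be as above, with $P_i$ of size $d_i$. A unital completely positive
extension $\rho:T\to S^{**}$ of the identity of $S$ is completely contractive,
so $\rho(b_j)\in\mathrm{Ball}(S^{**})$ and
$\|P_i(\rho(\bar b))\|\leq\|P_i(\bar b)\|$. By Goldstine's theorem, $0$ is in the
weak closure of the convex set
\[
\bigl\{(P_i(\bar c)-z_i)_{i=1}^k:\ \bar c\in\mathrm{Ball}(S)^m,\
z_i\in M_{d_i}(S),\ \|z_i\|\leq\|P_i(\bar b)\|\bigr\}.
\]
Hence $0$ is in its norm closure, which gives the required $\bar c$.

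Conversely, suppose that $S\subset B(H)$ is positively existentially closed. Let
$\sigma=\sigma_{n,n}$, let $x\in M_{2n}(M_q(S))_{\sa}$ be $\sigma$-positive, and
let $\eps>0$. By Arveson's extension theorem \cite{Arveson}, unital completely
positive maps into $B(H)$ extend to any larger operator system, so $B(H)$ has
the weak expectation property. Theorem \ref{Theorem:main} thus gives
$w\in M_q(B(H))_{\sa}$ with $w\otimes\sigma\leq x+\eps$. Fix $s>\|w\|$, put
$r=\|x+\eps-w\otimes\sigma\|$, and consider
\[
P(y)=r-(x+\eps)+\tfrac s2(y+y^*)\otimes\sigma ,
\]
where $y$ is a $q\times q$ matrix of variables. Since $\|P(w/s)\|\leq r$, there
is $y\in M_q(S)$ with $\|P(y)\|\leq r+\eps$. Then $v=\frac s2(y+y^*)$ satisfies
$v\otimes\sigma\leq x+2\eps$, and condition (2) of Theorem \ref{Theorem:main}
holds.
\end{proof}

\end{document}
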